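# A Short Proof of the Optimal Calibration of Nearest-Neighbor Tests against Local Inhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rohde (2009) compares two multivariate samples by a permutation test that scans all nearest-neighbor balls and penalizes each according to its variance. The main theorem there says that the permutation law of the scan is tight and is approximated by the law of a Gaussian multiscale statistic. We give a short proof. We fix the permutation rather than the data, which turns the local statistics into sums of independent variables, and we control a data-dependent ball by leaving out the two observations that define it. The probabilistic inputs are Bernstein's inequality and the central limit theorem for simple random sampling. Equicontinuity of the mixed densities is weakened to boundedness. We also give short proofs of the sharp minimax bounds over Hölder classes.

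## 1. Introduction

Suppose that we observe independent vectors
$$X_1,\dots,X_m\sim p\qquad\text{and}\qquad X_{m+1},\dots,X_n\sim q$$
in $\mathbb R^d$ and wish to locate regions where the two densities differ. Rohde (2009) attaches a weighted sum of labels to each nearest-neighbor ball, subtracts a penalty, and calibrates the maximum by permuting the labels. Theorem 2 of that paper shows that the permutation law is tight and approximately that of a Gaussian supremum. The sharp minimax adaptivity of the test (Theorems 3 and 4 there) rests on this result. We prove all three theorems.

The penalty is due to Dümbgen and Spokoiny (2001), whose chaining theorem was extended by Dümbgen and Walther (2008) and Datta and Sen (2018). For non-Gaussian data, König, Munk and Werner (2020) exclude the smallest scales, while Köhne and Mies (2025) change the penalty. Closest to our argument are Walther (2010) and Rivera and Walther (2013), who calibrate a scan over a sparse family of windows by a union bound. The latter also use a union bound for very short intervals, but they treat the remaining intervals of the full scan by the Hungarian construction and the theorem of Dümbgen and Spokoiny. We borrow the sparse family as a device of proof and leave the statistic unchanged.

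Rohde's proof, the only one we know, conditions on the data. The labels are then dependent and the relevant metric is random. This calls for a decoupling inequality, Vapnik–Chervonenkis theory, a multiscale chaining theorem for random metric spaces, and further chaining to bound random covering numbers. Three observations replace these tools.

1. By Markov's inequality, unconditional error bounds suffice, so we may condition on the *permutation*. The summands are then independent and their variances do not depend on the data. Averaging over both sources of randomness is familiar from Hoeffding (1952) and Kim, Balakrishnan and Wasserman (2022).
2. A nearest-neighbor ball is determined by two observations, and the others are independent of it. A leave-one-out version of this remark appears in Rohde's power analysis.
3. Balls with only polylogarithmically many points have nearly independent labels, and there are few enough of them for a union bound.

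What remains is one telescoping sum along deterministic nets.

Section 2 defines the test and states the main theorem, and Section 3 states the minimax bounds. Section 4 contains the proofs. The Appendix, which is needed only for the minimax bounds, treats the optimal recovery kernel.

## 2. The penalized nearest-neighbor scan

Let $d\ge1$, $I=[0,1]^d$ and $\lambda=m/n$. We write $B(t,r)$ for the closed Euclidean ball. The densities $p=p_n$ and $q=q_n$ are supported on $I$, and $h_n=\lambda p+(1-\lambda)q$. The corresponding distributions are $P$, $Q$ and $H_n$, and $Pf=\int f\,dP$.

### 2.1. Local statistics

Give $X_i$ the label $\xi_i=\sqrt{(1-\lambda)/\lambda}$ if $i\le m$, and $\xi_i=-\sqrt{\lambda/(1-\lambda)}$ otherwise. The labels have mean $0$ and mean square $1$. Put
$$c_n=\max_i|\xi_i|=\frac{\max(m,n-m)}{\sqrt{m(n-m)}},\qquad Y(f)=\frac1{\sqrt n}\sum_{i=1}^n\xi_if(X_i).$$

The kernel $\psi:[0,\infty)\to\mathbb R$ has bounded variation, vanishes on $(1,\infty)$, and satisfies $\sup|\psi|=\psi(0)=1$. It must not vanish almost everywhere, since otherwise the Gaussian statistic below is undefined. A *window* is an element of
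$$\Theta=\{\theta=(t,r):\ t\in I,\ 0<r\le D(t)\},\qquad D(t)=\max_{x\in I}|x-t|,$$
and $\psi_\theta(x)=\psi(|x-t|/r)$. The nearest-neighbor windows form the set
$$\hat\Theta_n=\{(X_j,|X_j-X_l|):\ j\ne l\}.$$
Let $\hat\gamma(\theta)^2$ be the sample variance of $\psi_\theta(X_1),\dots,\psi_\theta(X_n)$, with divisor $n-1$. If $X_l$ is the $k$th neighbor of $X_j$, then $Y(\psi_\theta)/\hat\gamma(\theta)$ is Rohde's $T_{jkn}$.

### 2.2. Correction for multiplicity

With $\hat\Gamma(\theta)=\log^+(1/\hat\gamma(\theta)^2)$, define
$$T_n=\max_{\theta\in\hat\Theta_n}\Big\{\frac{|Y(\psi_\theta)|}{\hat\gamma(\theta)}-C_n(\theta)\Big\},\qquad C_n(\theta)=\delta_n\Big(\frac{2c_n\hat\Gamma(\theta)}{\sqrt n\,\hat\gamma(\theta)}+\sqrt{2\hat\Gamma(\theta)}\Big).$$
Windows of variance zero are omitted. We allow any sequence $1\le\delta_n\le1+O(n^{-1/2})$. This covers Rohde's choice
$$\delta_n^{-1}=\mathbb E\min\Big(\frac Sm,\frac{n-S}{n-m}\Big),\qquad S\sim\mathrm{Bin}(n,\lambda),$$
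because this expectation lies between $1-\mathbb E|S-m|/\min(m,n-m)$ and $1$.

Let $\Pi$ be a uniform random permutation, independent of the data. Replacing $\xi_i$ by $\xi_{\Pi(i)}$ turns $Y$ and $T_n$ into $Y^\Pi$ and $T_n^\Pi$. The *permutation law* $\mathcal L_n$ is the conditional law of $T_n^\Pi$ given the data. It depends only on the pooled sample.

For a density $h$ with distribution $H$, let $\gamma_h(f)^2=H(f-Hf)^2$ and $\gamma_h(\theta)=\gamma_h(\psi_\theta)$. With a Brownian sheet $W$ on $I$, put
$$V_h(\theta)=\frac{\big|\int(\psi_\theta-H\psi_\theta)\sqrt h\,dW\big|}{\gamma_h(\theta)}-\sqrt{2\log(1/\gamma_h(\theta)^2)},\qquad T(h)=\sup_{\theta:\,\gamma_h(\theta)>0}V_h(\theta).$$
As usual, we take a separable version. Since $V_h$ is continuous in probability (Lemma 6(i)), the supremum may be computed over any countable dense set.

Our standing assumption is that, for some constant $\kappa\ge3$ and all large $n$,
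$$\kappa^{-1}\le h_n\le\kappa\ \text{ on }I,\qquad\kappa^{-1}\le\lambda\le1-\kappa^{-1}.\tag{A}$$
Equicontinuous densities on $I$ are uniformly bounded, so Rohde's hypotheses imply (A). Let $d_w$ be the bounded Lipschitz metric.

**Theorem 1.** *Under* (A), *the variables $T(h_n)$ are finite and their laws form a tight family. The sequence $(\mathcal L_n)$ is tight in probability, and*
$$d_w\big(\mathcal L_n,\ \mathcal L(T(h_n))\big)\longrightarrow0\quad\text{in probability}.$$

The null hypothesis is not assumed, and no scale is excluded.

### 2.3. The permutation test

The test rejects when $T_n$ exceeds the $(1-\alpha)$-quantile $\hat z_\alpha$ of $\mathcal L_n$. By exchangeability it has level $\alpha$ when $p=q$. Theorem 1 gives $\hat z_\alpha=O_{\mathbb P}(1)$, also under alternatives.

## 3. Asymptotic power

Fix $\beta,L>0$, and let $\ell$ be the largest integer less than $\beta$. The class $\mathcal H(\beta,L;E)$ consists of the $C^\ell$ functions on $E$ with
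$$|f(x)-\mathcal T_yf(x)|\le L|x-y|^\beta\qquad(x,y\in E),$$
where $\mathcal T_yf$ is the Taylor polynomial of degree $\ell$ at $y$.

Let $g_\beta$ minimize the $L_2(\mathbb R^d)$ norm among all $g\in\mathcal H(\beta,1;\mathbb R^d)$ with $g(0)\ge1$. The constraint set is closed, convex and rotation invariant, so $g_\beta$ is unique and radial. For $\beta\le1$ it equals $(1-|x|^\beta)_+$. Put
$$\nu=\frac{m(n-m)}n,\qquad\rho_n=\Big(\frac{2dL^{d/\beta}}{(2\beta+d)\|g_\beta\|_2^2}\cdot\frac{\log n}\nu\Big)^{\beta/(2\beta+d)}.$$
This is Rohde's $c(\beta,L)\rho_{m,n}$. For a nondegenerate rectangle $J\subset I$, let $\mathcal F_n(\tau)$ be the set of pairs $(p,q)$ with mixed density $h_n$ such that
$$\phi=(p-q)/\sqrt{h_n}\in\mathcal H(\beta,L;I)\qquad\text{and}\qquad\sup_J|\phi|\ge\tau\rho_n.$$

**Theorem 2** (Lower bound). *Assume* (A) *and let $0<\delta<1$. Every sequence $\varphi_n$ of level-$\alpha$ tests satisfies*
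$$\limsup_{n\to\infty}\ \inf_{\mathcal F_n(1-\delta)}\mathbb E\varphi_n\le\alpha .$$

**Theorem 3** (Sharp adaptivity). *Assume* (A) *with $(h_n)$ equicontinuous, and let $J\subset(0,1)^d$ be compact. Given $\delta>0$, choose $K$ such that*
$$\epsilon_K:=2\|g_\beta\|_2^{-2}\int_{|x|>K}|g_\beta|<\frac\delta{1+\delta},$$
*and use the kernel $\psi(|x|)=g_\beta(Kx)\mathbf 1\{|x|\le1\}$. Then*
$$\inf_{\mathcal F_n(1+\delta)}\mathbb P(T_n>\hat z_\alpha)\longrightarrow1 .$$

Lemma 7 shows that $g_\beta$ is integrable, so every large $K$ qualifies. If $g_\beta$ has compact support, its radius qualifies for every $\delta$. The test does not depend on $L$ or $h_n$.

## 4. Proofs and probabilistic tools

Throughout, $n$ is large and (A) holds. The constants $C$ depend only on $d,\psi,\kappa$ and, in the minimax proofs, on the fixed parameters of Section 3. "With high probability" (w.h.p.) means with probability tending to one. We abbreviate $\gamma_n=\gamma_{h_n}$ and write $P_i\in\{P,Q\}$ for the law of $X_i$. Norms are Lebesgue norms on $I$, except for functions defined on all of $\mathbb R^d$. Note that $p,q\le\kappa h_n\le\kappa^2$ and $c_n\le C$.

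We use two classical results.

* **Bernstein's inequality** (see Bennett 1962). Let $U_i$ be independent and centered, with $|U_i|\le b$ and $\sum\operatorname{Var}U_i\le\sigma^2$. Then for $\eta>0$,
$$\mathbb P\Big(\Big|\sum U_i\Big|>\sigma\sqrt{2\eta}+\tfrac23b\eta\Big)\le2e^{-\eta}.$$
* **The central limit theorem for simple random sampling** (Erdős and Rényi 1959; Hájek 1960). Let $y_{n1},\dots,y_{nn}$ be uniformly bounded numbers whose sample variance tends to $\sigma^2$, and let $\lambda$ stay away from $0$ and $1$. Then $n^{-1/2}\sum_iy_{ni}\xi_{\Pi(i)}$ converges in law to $N(0,\sigma^2)$.

### 4.1. Two exponential bounds

Let $A_n=n^{-1/2}\sum_{i\le m}\xi_{\Pi(i)}$. Then $\mathbb EA_n^2=m(n-m)/(n(n-1))\le1$. Since the labels sum to zero, $Y^\Pi$ annihilates constants, and
$$\frac1{\sqrt n}\sum_i\xi_{\Pi(i)}P_if=A_n(Pf-Qf).\tag1$$
Write $\|f\|_*=\inf_{c\in\mathbb R}\|f-c\|_1$.

**Proposition 4** (Fixing the permutation). *For $|f|\le2$ and $\eta\ge1$,*
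$$\mathbb P\Big(|Y^\Pi(f)|>\gamma_n(f)\sqrt{2\eta}+C(1+|A_n|)\big(\eta/\sqrt n+\|f\|_*\big)\ \Big|\ \Pi\Big)\le2e^{-\eta}.$$

*Proof.* Put $g=f-H_nf$. Given $\Pi$, the variable $Y^\Pi(f)=Y^\Pi(g)$ is a sum of independent terms bounded by $C/\sqrt n$. By (1), its mean is at most $C|A_n|\|f\|_*$ in absolute value.

Both label values solve $\xi^2=1+\omega\xi$, where $\omega=(1-2\lambda)/\sqrt{\lambda(1-\lambda)}$. By (1) again, the conditional variance is at most
$$\frac1n\sum_i\xi_{\Pi(i)}^2P_ig^2=H_ng^2+\frac{\omega A_n}{\sqrt n}(Pg^2-Qg^2)\le\gamma_n(f)^2\Big(1+\frac{C|A_n|}{\sqrt n}\Big).$$
Now apply Bernstein's inequality. ∎

**Proposition 5** (Leaving two out). *Let $(f_\theta)_{\theta\in\Theta}$ be a deterministic, jointly measurable family with $|f_\theta|\le4$, and let $|w_i|\le c_n$ be deterministic weights. With probability at least $1-2/n$, all $\theta\in\hat\Theta_n$ satisfy*
$$\Big|\frac1{\sqrt n}\sum_iw_i\big(f_\theta(X_i)-P_if_\theta\big)\Big|\le C\Big(\|f_\theta\|_2\sqrt{\log n}+\frac{\log n}{\sqrt n}\Big).$$
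*W.h.p. the same bound holds for all $|Y^\Pi(f_\theta)|$, $\theta\in\hat\Theta_n$.*

*Proof.* Condition on the two observations that define $\theta$. They contribute at most $C/\sqrt n$. Apply Bernstein's inequality with $\eta=3\log n$ to the other terms, and sum over fewer than $n^2$ pairs.

For the last assertion, condition on $\Pi$ and take $w_i=\xi_{\Pi(i)}$. The centering (1) is at most $C|A_n|\|f_\theta\|_2$, and $|A_n|\le\sqrt{\log n}$ w.h.p. ∎

### 4.2. Auxiliary results about windows

Let $v(\theta)$ be the variance of $\psi_\theta$ under the uniform distribution on $I$. A variance is a minimal mean squared deviation, so
$$v/\kappa\le\gamma_n^2\le\kappa v.$$
Both $v$ and $\gamma_n^2$ are $C$-Lipschitz functions of $\psi_\theta\in L_1$. For integers $a\ge0$, let
$$\Theta_a=\{\theta:\ 2^{-a-1}<v(\theta)\le2^{-a}\}.$$
Put $|\theta-\theta'|=|t-t'|+|r-r'|$.

**Lemma 6.**

(i) *We have $\|\psi_\theta-\psi_{\theta'}\|_1\le C\max(r,r')^{d-1}|\theta-\theta'|$. For small $r$, also $r^d/C\le v(\theta)\le Cr^d$.*

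(ii) *On $I$, the function $\psi_\theta$ is constant outside a set $S_\theta$ of volume at most $Cv(\theta)$. This set contains $I\cap B(t,r)$ or $I\setminus B(t,r)$.*

(iii) *For integers $a,b\ge0$ there is a set $N_{a,b}\subset\Theta_a$ of at most $C2^{a+(d+1)b}$ points and a measurable map $\pi_b:\Theta_a\to N_{a,b}$ with $\|\psi_\theta-\psi_{\pi_b\theta}\|_1\le2^{-a-b}$.*

(iv) *Let $\theta\in\Theta$ and $0<\varepsilon<r/2$. With probability at least $1-2e^{-n\varepsilon^d/C}$, some $\hat\theta\in\hat\Theta_n$ has $|\hat\theta-\theta|\le3\varepsilon$.*

*Proof.* (i) There is a finite signed measure $\mu$ on $[0,1]$ such that $\psi(y)=\mu([y,1])$ for all but countably many $y$. Thus $\psi_\theta=\int\mathbf 1_{B(t,ur)}\,\mu(du)$ almost everywhere, and the first bound follows from the corresponding one for indicators of balls.

For $r\le1/2$ an orthant of $B(t,r)$ lies in $I$. Hence $\|\psi_\theta\|_2^2$ is of exact order $r^d$, whereas $\|\psi_\theta\|_1^2\le Cr^{2d}$. This gives the second bound.

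(ii) Suppose first that $\psi$ is not almost everywhere constant on $[0,1]$. For uniform $x\in I$, the ratio $|x-t|/r$ has a positive density on $(0,1)$, so $v>0$ on $\Theta$. By (i) and compactness, $v\ge r^d/C$ on all of $\Theta$. Take $S_\theta=I\cap B(t,r)$.

Otherwise $\psi=c\ne0$ almost everywhere on $[0,1]$. Then $v=c^2w(1-w)$, where $w$ is the volume of $I\cap B(t,r)$. If $w\le1/2$, take the same $S_\theta$ as before. If $w>1/2$, call the window *nearly full* and take $S_\theta=\{x\in I:\psi_\theta(x)\ne c\}$, which has volume $1-w$.

(iii) Put $s=2^{-a/d}$. By (ii), the windows in $\Theta_a$ that are not nearly full have $r\le Cs$. By (i), any two of them satisfy
$$\|\psi_\theta-\psi_{\theta'}\|_1\le Cs^{d-1}|\theta-\theta'|.\tag2$$

A nearly full window in $\Theta_a$ has $D(t)-r\le Cs$, because its ball misses all points closer than $D(t)-r$ to the vertex farthest from $t$. The identity $(x_i-t_i)^2+x_i(1-x_i)=(1-x_i)t_i^2+x_i(1-t_i)^2$ then gives
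$$\sum_ix_i(1-x_i)\le D(t)^2-|x-t|^2\le Cs\qquad\text{for }x\in I\setminus B(t,r).$$
So $I\setminus B(t,r)$ lies in $2^d$ corner cubes of side $Cs$. Two such windows differ, up to a null set, only in the part of these cubes where $\big||x-t|-r\big|\le|\theta-\theta'|$. By convexity, the area of a sphere inside a cube is at most the surface area of the cube. Hence (2) also holds for any two nearly full windows in $\Theta_a$.

In either class, $r$ lies within $Cs$ of a $1$-Lipschitz function of $t$, namely $0$ or $D(t)$. For $\varepsilon\le1$, each class therefore splits into at most $C(\varepsilon s)^{-d}\varepsilon^{-1}$ measurable pieces of diameter at most $\varepsilon s$. Take $\varepsilon=2^{-b}/C$ and choose a point in each piece.

(iv) Choose $x\in I$ with $|x-t|=r$. Each of the disjoint balls $B(t,\varepsilon)$ and $B(x,\varepsilon)$ has $H_n$-measure at least $\varepsilon^d/C$, so it is empty with probability at most $e^{-n\varepsilon^d/C}$. One observation from each ball defines $\hat\theta$. ∎

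### 4.3. Proofs of the theorems

**Proof of Theorem 1.** Let $a_n$ be the largest integer with $2^{-a_n}\ge(\log n)^6/n$. Call a window *regular* if it lies in some $\Theta_a$ with $a\le a_n$, and *small* otherwise. All terms $o(1)$ below are uniform over the windows concerned.

**I. (Small windows)** Apply Proposition 5 to $f_\theta=\mathbf 1_{S_\theta}$ with unit weights. W.h.p., for every small $\theta\in\hat\Theta_n$, the set $S_\theta$ contains at most $k=\lceil C(\log n)^6\rceil$ observations. Fix data with this property. The ball of a small window then contains at most $k$ or at least $n-k$ observations, so $\hat\Theta_n$ has at most $n(2k+1)$ small windows.

For one such window, subtract from $\psi_\theta(X_i)$ the constant of Lemma 6(ii), and call the result $y_i$. Then $|y_i|\le2$, and at most $k$ of the $y_i$ are nonzero. With $\sigma^2=n^{-1}\sum y_i^2$, the Cauchy–Schwarz inequality gives
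$$(1-k/n)\sigma^2\le\hat\gamma(\theta)^2\le2\sigma^2\le8k/n.$$

The sum $Y^\Pi(\psi_\theta)=n^{-1/2}\sum y_i\xi_{\Pi(i)}$ involves at most $k$ labels, drawn without replacement. Such a draw is a draw with replacement, conditioned on having no repeated index. That event has probability at least $1-k^2/n\ge1/2$. Bernstein's inequality thus shows that
$$|Y^\Pi(\psi_\theta)|\le\sigma\sqrt{2\eta}+\frac{4c_n\eta}{3\sqrt n},$$
except with conditional probability $4e^{-\eta}$.

Take $\eta=\log(nk\log n)$. Then the inequality holds w.h.p. for all small windows at once. Since $\hat\Gamma(\theta)\ge\log(n/(8k))=\eta-O(\log\log n)$, we have
$$\tfrac43\eta\le2\hat\Gamma(\theta)\qquad\text{and}\qquad\frac{\sigma}{\hat\gamma(\theta)}\sqrt{2\eta}\le\sqrt{2\hat\Gamma(\theta)}+o(1).$$
Consequently, w.h.p. every small window contributes at most $o(1)$ to $T_n^\Pi$.

**II. (Replacing the empirical variances)** Let $f_\theta=\psi_\theta-H_n\psi_\theta$, so that $\|f_\theta\|_2^2\le Cv(\theta)$. Apply Proposition 5 to $f_\theta$ and $f_\theta^2$ with unit weights. W.h.p., for all regular $\theta\in\hat\Theta_n$, their sample means differ from $0$ and $\gamma_n(\theta)^2$ by at most
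$$C\Big(\sqrt{\frac{v\log n}n}+\frac{\log n}n\Big)\le\frac{Cv}{(\log n)^2}.$$
It follows that
$$\frac{\hat\gamma(\theta)}{\gamma_n(\theta)}=1+O\big((\log n)^{-2}\big),\qquad C_n(\theta)=\sqrt{2\log(1/\gamma_n(\theta)^2)}+o(1).\tag3$$
Proposition 5 also gives $|Y^\Pi(\psi_\theta)|=|Y^\Pi(f_\theta)|\le C\gamma_n(\theta)\sqrt{\log n}$. So w.h.p. every regular $\theta\in\hat\Theta_n$ contributes $V_n(\theta)+o(1)$ to $T_n^\Pi$, where
$$V_n(\theta)=\frac{|Y^\Pi(\psi_\theta)|}{\gamma_n(\theta)}-\sqrt{2\log(1/\gamma_n(\theta)^2)}.$$

**III. (Reduction to finitely many windows)** Fix an integer $M\ge1$. The constants $C$ will not depend on $M$, although the terms $o(1)$ may. Put
$$b_a=M+\lceil\log_2(a+1)\rceil,\qquad b^*=\lceil\log_2n\rceil .$$
For all $a\le a_n$, apply Proposition 4 to two families of functions:

* the functions $\psi_\theta$ with $\theta\in N_{a,b_a}$, at level $\eta_a=a\log2+C_1(M+\log(a+1))$;
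* the *links* $f=\psi_{\theta'}-\psi_{\theta''}$ with $\theta'\in N_{a,b}$, $\theta''\in N_{a,b+1}$, $b_a\le b<b^*$ and $\|f\|_1\le2^{1-a-b}$, at level $C_1(a+b)$.

The first family has at most $C2^a(2^M(a+1))^{d+1}$ members for each $a$. The second has at most $C4^{a+(d+1)b}$ members for each $(a,b)$. If $C_1$ is a large constant, the failure probabilities therefore sum to at most $e^{-M}$. Moreover, $\mathbb P(|A_n|>M)\le M^{-2}$.

We have $\|\psi_\theta\|_*\le C2^{-a}$ on $\Theta_a$ by Lemma 6(ii), and $2^{a/2}/\sqrt n\le(\log n)^{-3}$. Hence, with probability at least $1-CM^{-2}$,
$$\frac{|Y^\Pi(\psi_\theta)|}{\gamma_n(\theta)}\le\sqrt{2\eta_a}+CM2^{-a/2}+o(1)\qquad\text{for }\theta\in N_{a,b_a},\tag4$$
$$|Y^\Pi(f)|\le CM\Big(\sqrt{(a+b)2^{-a-b}}+\frac{\log n}{\sqrt n}\Big)\qquad\text{for all links }f.\tag5$$

Now let $\theta\in\hat\Theta_n\cap\Theta_a$ with $a\le a_n$, and put $\theta'=\pi_{b_a}\theta$. The difference $\psi_\theta-\psi_{\theta'}$ telescopes into links and the remainder $\psi_\theta-\psi_{\pi_{b^*}\theta}$. The remainder has squared $L_2$ norm at most $2/n$. By Proposition 5, w.h.p. it contributes at most $C\log n/\sqrt n$ for all such $\theta$. Summing (5) gives
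$$\frac{|Y^\Pi(\psi_\theta-\psi_{\theta'})|}{\gamma_n(\theta)}\le CM\sum_{b\ge b_a}\sqrt{(a+b)2^{-b}}+o(1)\le CM^{3/2}2^{-M/2}+o(1).$$
Furthermore,
$$\Big|\frac{\gamma_n(\theta')}{\gamma_n(\theta)}-1\Big|\le C2^{-b_a}\le\frac{C2^{-M}}{a+1},$$
and the right side of (4) is at most $CM\sqrt{a+1}$. The two penalties differ by at most $C2^{-M/2}$, since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$. Altogether,
$$V_n(\theta)\le V_n(\theta')+CM^{3/2}2^{-M/2}+o(1).$$

If $a>M^3$, then (4) and $\log(1/\gamma_n(\theta')^2)\ge a\log2-\log\kappa$ yield
$$V_n(\theta')\le C\,\frac{M+\log(a+1)}{\sqrt a}+o(1)\le CM^{-1/2}+o(1).$$
Only the finite set $F_M=\bigcup_{a\le M^3}N_{a,b_a}$ remains, and it does not depend on $n$. With Steps I and II we obtain, for all large $n$,
$$\mathbb P\Big(T_n^\Pi>\max\big(0,\max_{F_M}V_n\big)+CM^{-1/2}\Big)\le CM^{-2}.\tag6$$

For the opposite bound, fix $\theta$ with $v(\theta)>0$. By Lemma 6(i) and (iv), w.h.p. some regular $\hat\theta\in\hat\Theta_n$ has $\|\psi_{\hat\theta}-\psi_\theta\|_1\le C(\log n)^{-2}$. Proposition 5 gives $Y^\Pi(\psi_{\hat\theta}-\psi_\theta)=o_{\mathbb P}(1)$, and Proposition 4 gives $Y^\Pi(\psi_\theta)=O_{\mathbb P}(1)$. Hence $V_n(\hat\theta)=V_n(\theta)+o_{\mathbb P}(1)$. By Step II,
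$$T_n^\Pi\ge\max_FV_n-o_{\mathbb P}(1)\qquad\text{for every finite }F\subset\{v>0\}.\tag7$$

**IV. (Passage to the limit)** The set $\mathcal D$ of densities with values in $[1/\kappa,\kappa]$ is weakly sequentially compact in $L_2(I)$. Suppose for now that $h_n\to h$ weakly.

Fix a finite set $F\subset\{v>0\}$. On $F$ we have $\gamma_n\to\gamma_h$. By Chebyshev's inequality, the sample covariances of the $\psi_\theta(X_i)$, $\theta\in F$, converge in probability to their covariances under $h$. Along subsequences on which this convergence is almost sure, apply the central limit theorem and the Cramér–Wold device. It follows that
$$\mathcal L\big(\max_FV_n\,\big|\,\text{data}\big)\longrightarrow\mathcal L\big(\max_FV_h\big)\quad\text{in probability}.\tag8$$

Next, $T(h)\ge0$ almost surely. To see this, take $N\ge r^{-d}/C$ windows $\theta_i$ with disjoint balls of a small radius $r$. The variables $Z_i=\int\psi_{\theta_i}\sqrt h\,dW/(H\psi_{\theta_i}^2)^{1/2}$ are independent and standard normal. By Lemma 6(i),
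$$V_h(\theta_i)\ge|Z_i|-Cr^{d/2}\Big|\int\sqrt h\,dW\Big|-\sqrt{2\log(CN)}.$$
Let $r\to0$ and use that $\max_i|Z_i|-\sqrt{2\log N}\to0$ in probability.

Let $\varphi:\mathbb R\to[0,1]$ be nondecreasing and $1$-Lipschitz, extended to $+\infty$ by its limit. By (6)–(8),
$$\mathbb E\varphi\big(\max_FV_h\big)-o_{\mathbb P}(1)\le\int\varphi\,d\mathcal L_n\le\mathbb E\varphi\big(\max(0,\max_{F_M}V_h)\big)+CM^{-1/2}+\varepsilon_{n,M}+o_{\mathbb P}(1).$$
Here $\varepsilon_{n,M}$ is the conditional probability of the event in (6), so $\mathbb E\varepsilon_{n,M}\le CM^{-2}$. Let $F$ increase to a countable dense set. Then $\mathbb E\varphi(\max_FV_h)\uparrow\mathbb E\varphi(T(h))$.

Taking expectations in the last display and shifting $\varphi$ to the right gives $\mathbb P(T(h)=\infty)\le CM^{-1/2}$. So $T(h)$ is finite. Since $\max(0,\max_{F_M}V_h)\le T(h)$, letting $M\to\infty$ shows that $\int\varphi\,d\mathcal L_n\to\mathbb E\varphi(T(h))$ in probability. Countably many such $\varphi$ determine weak convergence, and therefore
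$$h_n\to h\ \text{weakly}\quad\Longrightarrow\quad\mathbb E\,d_w\big(\mathcal L_n,\mathcal L(T(h))\big)\to0.\tag9$$
The same proof applies along any subsequence of sample sizes.

Finally, (9) implies that $h\mapsto\mathcal L(T(h))$ is sequentially continuous on $\mathcal D$. Indeed, let $h^{(j)}\to h$ weakly. Apply (9) with $p=q=h^{(j)}$ and $m=\lfloor n/2\rfloor$. This gives $n_j\uparrow\infty$ such that the permutation law at sample size $n_j$ is within $1/j$ of $\mathcal L(T(h^{(j)}))$ in mean. By (9) along $(n_j)$, these permutation laws converge to $\mathcal L(T(h))$. Hence so do the laws $\mathcal L(T(h^{(j)}))$.

The family $\{\mathcal L(T(h)):h\in\mathcal D\}$ is therefore compact, and hence tight. Every subsequence of $(h_n)$ has a weakly convergent subsequence, along which $\mathcal L_n$ and $\mathcal L(T(h_n))$ have the same limit. This proves the approximation, and tightness in probability follows. ∎

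For the two minimax proofs, put $u=\tau\rho_n$ and $r=(u/L)^{1/\beta}$. Then $r$ is of order $(\log n/n)^{1/(2\beta+d)}$, and
$$\nu u^2r^d\|g_\beta\|_2^2=\tau^{2+d/\beta}\,\frac{2d\log n}{2\beta+d}=\big(\tau^{2+d/\beta}+o(1)\big)\,2\log r^{-d}.\tag{10}$$

**Proof of Theorem 2.** We use the truncated second moment method (see Ingster and Suslina 2003). Let $\tau=1-\delta/2$. Lemma 7(ii) provides a compactly supported $f\in\mathcal H(\beta,1;\mathbb R^d)$ with $\tau f(0)>1-\delta$ and $\|f\|_2\le\|g_\beta\|_2$.

Choose $k$ points $x_j$, with $k$ of exact order $r^{-d}$, so that the functions $f((\cdot-x_j)/r)$ have disjoint supports in $J$. Put
$$\phi_j=uf((\cdot-x_j)/r)-e_j,$$
where the constant $e_j=O(ur^d)$ makes $\int\phi_j\sqrt{h_n}=0$. For large $n$, the pairs
$$p_j=h_n+(1-\lambda)\phi_j\sqrt{h_n},\qquad q_j=h_n-\lambda\phi_j\sqrt{h_n}$$
belong to $\mathcal F_n(1-\delta)$. Let $\Lambda_j$ be the likelihood ratio of the corresponding law $\mathbb P_j$ with respect to the law $\mathbb P_0$ under $p=q=h_n$.

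For $i\ne j$ we have $\langle\phi_i,\phi_j\rangle=O(u^2r^{2d})$. By (10),
$$\mathbb E_0\Lambda_i\Lambda_j=\big(1+(1-\lambda)^2\langle\phi_i,\phi_j\rangle\big)^m\big(1+\lambda^2\langle\phi_i,\phi_j\rangle\big)^{n-m}\le e^{\nu\langle\phi_i,\phi_j\rangle}=1+o(1).$$
Under $\mathbb P_j$, a Taylor expansion and (10) show that $\log\Lambda_j$ has variance $O(\log k)$ and mean
$$\big(\tfrac12+o(1)\big)\nu\|\phi_j\|_2^2\le(\tau^2+o(1))\log k.$$
Hence $\mathbb P_j(\Lambda_j\le k^\tau)\to1$ uniformly in $j$.

The average $\bar\Lambda=k^{-1}\sum_j\Lambda_j\mathbf 1\{\Lambda_j\le k^\tau\}$ thus satisfies $\mathbb E_0\bar\Lambda\to1$ and $\mathbb E_0\bar\Lambda^2\le k^{\tau-1}+1+o(1)$. So $\bar\Lambda\to1$ in $L_2(\mathbb P_0)$, and
$$\frac1k\sum_j\mathbb E_j\varphi_n\le\mathbb E_0(\varphi_n\bar\Lambda)+1-\mathbb E_0\bar\Lambda\le\alpha+o(1).\qquad∎$$

**Proof of Theorem 3.** The kernel is admissible: it is monotone or $C^1$ on $[0,1]$, and Lemma 7(i) gives its normalization. Let $\tau=1+\delta$ and take any sequence of alternatives from $\mathcal F_n(\tau)$. By Theorem 1 it suffices to show that $T_n\to\infty$ in probability.

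Choose $x_n\in J$ with $|\phi(x_n)|\ge u$, and let $t_n$ maximize $|\phi(t)|e^{-|t-x_n|/\sqrt r}$ over $I$. Then $U_n=|\phi(t_n)|\ge u$. Since $|\phi|\le C$, also $|t_n-x_n|\le\sqrt r\log(C/u)\to0$. The function
$$f_n(x)=\phi(t_n+rx)/\phi(t_n)$$
has Hölder constant at most $1$, and satisfies $f_n(0)=1$ and $|f_n(x)|\le e^{\sqrt r|x|}$. For every fixed large $R$, Lemma 7(ii) applies to $f_n$ once $n$ is large. Hence
$$\int_{|x|\le K}g_\beta f_n\ge(1-\epsilon_K-o(1))\|g_\beta\|_2^2.$$

Put $\theta_n=(t_n,Kr)$. We have $\mathbb EY(f)=\sqrt\nu\int f\phi\sqrt{h_n}$ for bounded $f$. By equicontinuity, $\gamma_n(\theta_n)^2\le(1+o(1))h_n(t_n)r^d\|g_\beta\|_2^2$, and together with (10),
$$\frac{|\mathbb EY(\psi_{\theta_n})|}{\gamma_n(\theta_n)}\ge(1-\epsilon_K-o(1))\sqrt{\nu r^d}\,U_n\|g_\beta\|_2\ge(1-\epsilon_K-o(1))(1+\delta)\sqrt{2\log r^{-d}}.\tag{11}$$
By Lemma 6(i), $\gamma_n(\theta_n)^2$ is of exact order $r^d$. By Chebyshev's inequality, $Y(\psi_{\theta_n})=\mathbb EY(\psi_{\theta_n})+O_{\mathbb P}(r^{d/2})$.

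Lemma 6(i) and (iv) give, w.h.p., a regular window $\hat\theta\in\hat\Theta_n$ within $3r(\log n)^{-2}$ of $\theta_n$, so that $\|\psi_{\hat\theta}-\psi_{\theta_n}\|_1\le Cr^d(\log n)^{-2}$. On its ball, $|\phi|\le2U_n$. Proposition 5 with $w_i=\xi_i$ yields
$$|Y(\psi_{\hat\theta}-\psi_{\theta_n})|\le C\sqrt\nu\,U_nr^d(\log n)^{-2}+o(r^{d/2})=o\big(|\mathbb EY(\psi_{\theta_n})|\big).$$
By (3), $\hat\gamma(\hat\theta)/\gamma_n(\theta_n)\to1$ and $C_n(\hat\theta)=\sqrt{2\log r^{-d}}+o(1)$. Since $(1-\epsilon_K)(1+\delta)>1$, the bound (11) shows that the contribution of $\hat\theta$ to $T_n$ tends to infinity. ∎

## 5. Appendix

Rohde (2009) leaves open whether $g_\beta$ has compact support when $\beta>1$ and $d\ge2$. Integrability is enough for our purposes. We obtain it with an exponential weight, in the manner of Agmon (1982). The convexity argument is standard in optimal recovery (Donoho 1994).

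Fix a smooth $\chi_1:\mathbb R^d\to[0,1]$ that equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. Put $\chi_R=\chi_1(\cdot/R)$. Constants here depend only on $\beta$, $d$ and $\chi_1$.

**Lemma 7.**

(i) *The function $g_\beta$ is integrable, and $\sup|g_\beta|=g_\beta(0)=1$.*

(ii) *Let $R$ be large, and let $f\in\mathcal H(\beta,1;B(0,2R))$ satisfy $|f|\le2$ and $f(0)=1$. Then*
$$\chi_Rf\in\mathcal H(\beta,1+C/R;\mathbb R^d)\qquad\text{and}\qquad\int g_\beta\chi_Rf\ge(1-C/R)\|g_\beta\|_2^2 .$$

*Proof.* Let $f\in\mathcal H(\beta,1;\mathbb R^d)\cap L_2$ and $f(z)\ne0$. The function $f(z+|f(z)|^{1/\beta}\,\cdot\,)/f(z)$ competes in the definition of $g_\beta$, so
$$\|f\|_2^2\ge|f(z)|^{2+d/\beta}\|g_\beta\|_2^2.$$
Taking $f=g_\beta$ gives $\sup|g_\beta|=g_\beta(0)=1$. Applying the inequality at $z=0$ to $g_\beta+\varepsilon(f-g_\beta)$ and letting $\varepsilon\downarrow0$ gives
$$\int g_\beta(f-g_\beta)\ge\Big(1+\frac d{2\beta}\Big)(f(0)-1)\|g_\beta\|_2^2.\tag{12}$$

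Next we estimate products. Let $f\in\mathcal H(\beta,1;\mathbb R^d)$ with $|f|\le2$. Since $|\mathcal T_yf|\le3$ on $B(y,1)$, equivalence of norms on polynomials bounds the derivatives of $f$ up to order $\ell$ by $C$. Let $\chi:\mathbb R^d\to[0,1]$ be smooth, with derivatives of orders $1,\dots,\ell+1$ bounded by $1$.

For $|x-y|\ge1$, the Taylor remainder of $\chi f$ is at most $C|x-y|^\ell$. It is therefore at most $|x-y|^\beta$ when $|x-y|\ge A$, for a suitable constant $A$. For $|x-y|<A$, write $\chi f=\chi\,(f-\mathcal T_yf)+\chi\,\mathcal T_yf$. The first summand has zero Taylor polynomial at $y$. In each term of a derivative of order $\ell+1$ of the second summand, $\chi$ is differentiated at least once. Hence
$$|\chi f(x)-\mathcal T_y(\chi f)(x)|\le\big(\chi(x)+C\chi^*(x)\big)|x-y|^\beta,\tag{13}$$
where $\chi^*(x)$ is the largest absolute value on $B(x,A)$ of the derivatives of $\chi$ of orders $1,\dots,\ell+1$.

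For $\chi=\chi_R$ we have $\chi^*\le C/R$, and only the values of $f$ on $B(0,2R)$ enter the argument. This proves the first claim in (ii). The second follows from (12), applied to $\chi_Rf/(1+C/R)$.

Finally, take $\chi=1-\sigma$ with $\sigma(x)=1/(1+e^{(R-x_1)/w})$ and $w\ge1$. Then $\chi^*\le C\sigma/w$. If $w$ is a large constant, (13) shows that $(1-\sigma)g_\beta\in\mathcal H(\beta,1;\mathbb R^d)$ for every $R$. By (12),
$$\tfrac12\int_{x_1\ge R}g_\beta^2\le\int\sigma g_\beta^2\le C\sigma(0)\le Ce^{-R/w}.$$
By symmetry, $\int_{|x|\ge R}g_\beta^2$ decays exponentially in $R$. The Cauchy–Schwarz inequality on shells of width one now gives $g_\beta\in L_1$. ∎
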